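\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\spa}{span}

\title[Multiplier algebras on homogeneous varieties]
{A short proof of the isomorphism theorem for multiplier algebras on
homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give an elementary proof of Hartz's classification, up to algebraic and
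  up to isometric isomorphism, of the multiplier algebras of unitarily
  invariant complete Nevanlinna-Pick spaces on homogeneous varieties. The
  original proof of the algebraic classification depends on the theorem that
  finite sums of Fock spaces are closed. We replace that theorem with a short
  induction based on one matrix inequality. This also gives a new proof of the
  conjecture of Davidson, Ramsey and Shalit for the Drury-Arveson space.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This note concerns the isomorphism problem for multiplier algebras of complete
Nevanlinna-Pick spaces on homogeneous varieties. For restrictions of the
Drury-Arveson space, the problem was solved by Davidson, Ramsey and Shalit
\cite{DRS11} and Hartz \cite{Hartz12}; the survey \cite{SS16} describes the
wider context. In \cite{Hartz17}, Hartz went on to treat the restrictions of two
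unitarily invariant complete Nevanlinna-Pick spaces $\cH$ and $\cK$ to
homogeneous varieties $V$ and $W$ in $\bC^d$. Apart from a proviso about weak*
continuity, his theorem says that the multiplier algebras are isomorphic exactly
when $\cH$ and $\cK$ contain the same functions and some invertible linear map
$T$ takes $W$ onto $V$ while preserving the lengths of the vectors in $W$.
Isometric isomorphism corresponds to equal kernels and a unitary map $T$.

The difficult part is to show that composition with such a map $T$ is bounded.
Since $T$ need not be contractive on the span of $W$, its tensor powers may grow
exponentially, and one has to prove that they remain bounded on the span of the
vectors $w^{\otimes n}$ with $w \in W$. Davidson, Ramsey and Shalit reduced this
question to finite unions of subspaces, answered it for a class which includes
unions of two subspaces, and conjectured the general result. Hartz
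\cite{Hartz12} deduced the conjecture from the theorem that a finite sum of full
Fock spaces over subspaces of $\bC^d$ is closed. The proof of that theorem takes
up most of \cite{Hartz12} and uses Friedrichs angles and their analogues in the
Calkin algebra. It enters \cite{Hartz17} through Lemma 11.4, and we know of no
earlier proof of the general case which avoids it.

Here we estimate the tensor powers directly. The main observation is the
following. If $x$ belongs to $L_1^{\otimes n} + \dots + L_r^{\otimes n}$, then
projecting just the first tensor factor of $x$ onto $L_j^\perp$ removes the
$j$-th summand altogether. These $r$ projections control $T$ on the orthogonal
complement of $L_1 \cap \dots \cap L_r$, and on the intersection itself $T$ is
isometric. An induction on $r$ and $n$ then gives the bound. We do not recover
the closed sum theorem, which has other applications \cite{KS12}, but the
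classification no longer depends on it.

For the necessity of the conditions we follow the strategy of
\cite{DRS11,Hartz17} in a condensed form. Working on the open ball throughout
removes the case distinctions of \cite{Hartz17}, and no description of the
maximal ideal spaces or of all weak* continuous characters is needed. Whatever
we take from these papers is proved again, so that only textbook results are
quoted.

Section \ref{sec:prelim} introduces the spaces and expresses their norms in
terms of tensors.

Section \ref{sec:tensor} contains the new argument, which is Proposition
\ref{prop:key}, and applies it to linear changes of variables.

In Section \ref{sec:linear}, we pass from an abstract isomorphism to one which
is given by composition with a linear map.

In Section \ref{sec:results}, we deduce the two classification theorems,
\cite[Theorems 11.3 and 11.5]{Hartz17}.

\section{Preliminaries}
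\label{sec:prelim}

Our reference for reproducing kernels and the complete Nevanlinna-Pick property
is \cite{AM02}. We write $\Mult(\cH)$ for the multiplier algebra of $\cH$ and
$M_\varphi$ for the operator of multiplication by $\varphi$. Recall that if a
bounded net of multipliers converges pointwise, then its limit is a multiplier
and the net converges weak*.

Let $\bB_d$ be the open unit ball of $\bC^d$, where $d < \infty$. As in
\cite[Section 7]{Hartz17}, a \emph{unitarily invariant complete NP-space} is an
algebraically consistent irreducible complete Nevanlinna-Pick space $\cH$ on
$\bB_d$ or on $\overline{\bB_d}$ whose kernel has the form
\begin{equation*}
  K(z,w) = \sum_{n=0}^\infty a_n \langle z,w \rangle^n,
  \qquad a_0 = 1, \quad a_1 > 0, \quad a_n \ge 0.
\end{equation*}
\emph{Algebraic consistency} means that the point evaluations are the only
non-zero bounded functionals $\rho$ on $\cH$ with
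$\rho(\varphi f) = \rho(\varphi) \rho(f)$ for $\varphi \in \Mult(\cH)$ and
$f \in \cH$. The space is \emph{tame} if every character $\rho$ of $\Mult(\cH)$
with $(\rho(z_1),\dots,\rho(z_d)) \in \bB_d$ is evaluation at that point.

The coefficients of such a kernel satisfy
\begin{equation}
  \label{eqn:coeff}
  a_n a_k \le a_{n+k} \quad (n,k \ge 0)
  \qquad \text{and} \qquad
  \limsup_{n \to \infty} a_n^{1/n} = 1.
\end{equation}
Indeed, the complete Nevanlinna-Pick property gives
$\sum a_n t^n = (1 - \sum_{n \ge 1} b_n t^n)^{-1}$ with $b_n \ge 0$, by
\cite[Theorem 7.33]{AM02}. Thus $a_n$ is the sum of $b_{n_1} \cdots b_{n_m}$
over all finite sequences of positive integers with sum $n$, and concatenating
sequences proves the inequality. In particular, $a_n \ge a_1^n > 0$. If
$\sum a_n t^n$ had radius of convergence greater than $1$, then $K$ and the
functions in $\cH$ would extend to a larger ball, and evaluation at a point
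outside $\overline{\bB_d}$ would violate algebraic consistency.

By a \emph{homogeneous variety} we mean the zero set $V \subset \bC^d$ of a
homogeneous ideal of polynomials, and we always assume that $V$ contains a
non-zero vector. These are the sets $V(I)$ for the relevant radical homogeneous
ideals $I$ of \cite{Hartz17}. Put $V^0 = V \cap \bB_d$, and let $\cH_V$ be the
space on $V^0$ whose kernel is the restriction of $K$. Its elements are the
restrictions of the functions in $\cH$, so they extend holomorphically to
$\bB_d$. This is the space $\cH_I$ of \cite{Hartz17}. (For $\cH$ on the closed
ball, that paper uses $V \cap \overline{\bB_d}$. The functions are then
continuous on this set, in which $V^0$ is dense, so the Hilbert space and its
multiplier algebra are the same.) The restriction map
$\Mult(\cH) \to \Mult(\cH_V)$ is onto, as one sees by interpolating on finite
subsets of $V^0$ and taking a weak* cluster point.

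We use the usual Fock space description of $\cH_V$; compare
\cite[Section 2]{Hartz12}. Let $E_0(V) = \bC$ and
\begin{equation*}
  E_n(V) = \spa \{ v^{\otimes n} : v \in V \} \subset (\bC^d)^{\otimes n}.
\end{equation*}
The restrictions to $V^0$ of homogeneous polynomials of degree $n$ correspond
bijectively to the linear functionals $\ell$ on $E_n(V)$, by means of
$p(z) = \ell(z^{\otimes n})$. The vectors
$\kappa(z) = (\sqrt{a_n}\, z^{\otimes n})_n$, where $z \in V^0$, satisfy
$\langle \kappa(z), \kappa(w) \rangle = K(z,w)$. Expanding $\kappa(tz)$ in
powers of $t$ shows that their span is dense in $\bigoplus_n E_n(V)$. Hence
composition with $\kappa$ is a unitary map from the dual of this direct sum onto
$\cH_V$. In other words, $\cH_V$ is the orthogonal sum of its spaces of
homogeneous polynomials, and
\begin{equation}
  \label{eqn:norm}
  \|p\|_{\cH_V} = a_n^{-1/2} \|\ell\|
  \qquad \text{if } p(z) = \ell(z^{\otimes n}), \quad \ell \in E_n(V)^*.
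\end{equation}

For $\lambda \in \bT$, the rotation $f \mapsto f(\lambda\, \cdot)$ is unitary on
$\cH_V$, and therefore also acts isometrically on $\Mult(\cH_V)$. Part (a) of
the next lemma is a case of \cite[Proposition 6.4]{Hartz17}, and part (b) is
standard.

\begin{lem}
  \label{lem:poly}
  Let $\cH$ be a unitarily invariant complete NP-space and let $V$ be a
  homogeneous variety.
  \begin{enumerate}[label=\normalfont{(\alph*)}]
    \item Each homogeneous polynomial $p$ is a multiplier of $\cH_V$, with
      multiplier norm $\|p\|_{\cH_V}$.
    \item Each multiplier of $\cH_V$ is the pointwise limit of a sequence of
      polynomials which is bounded in $\Mult(\cH_V)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a) Let $p$ and $q$ correspond to $\ell \in E_n(V)^*$ and
  $\ell' \in E_k(V)^*$. Then $pq$ corresponds to the restriction of
  $\ell \otimes \ell'$ to $E_{n+k}(V) \subset E_n(V) \otimes E_k(V)$. By
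  \eqref{eqn:coeff} and \eqref{eqn:norm},
  \begin{equation*}
    \|pq\| \le a_{n+k}^{-1/2} \|\ell\| \, \|\ell'\| \le \|p\| \, \|q\|.
  \end{equation*}
  The products $pq$ for different $k$ are orthogonal, so $\|M_p\| \le \|p\|$.
  Equality holds because $M_p 1 = p$ and $\|1\| = 1$.

  (b) The Fej\'er means of the homogeneous expansion of a multiplier $\varphi$
  converge pointwise to $\varphi$. They are averages of rotations of $\varphi$,
  so their multiplier norms do not exceed that of $\varphi$.
\end{proof}

The norm closure of the polynomials in $\Mult(\cH_V)$ is denoted by $A(\cH_V)$.

From now on, $V$ and $W$ are homogeneous varieties in $\bC^d$, and $\cH$ and
$\cK$ are unitarily invariant complete NP-spaces with coefficients $(a_n)$ and
$(a_n')$. By \eqref{eqn:norm} for $V = \bC^d$, we have $\cH = \cK$ as Hilbert
spaces if and only if $a_n = a_n'$ for all $n$. By the same formula and the
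closed graph theorem, $\cH = \cK$ as vector spaces if and only if the sequences
$(a_n/a_n')$ and $(a_n'/a_n)$ are bounded.

\section{Tensor powers of linear maps}
\label{sec:tensor}

We call a linear map $T$ \emph{isometric on} a set $X \subset \bC^d$ if
$\|Tx\| = \|x\|$ for all $x \in X$. The following proposition takes the place of
the closed sum theorem. Splitting off the common intersection of the subspaces
is an idea from \cite[Lemma 7.12]{DRS11}, and \cite{Hartz12} also argues by
induction on their number. What is new is the use of inequality
\eqref{eqn:key} in a single tensor factor.

\begin{prop}
  \label{prop:key}
  Let $T$ be a linear map on $\bC^d$ which is isometric on each of the subspaces
  $L_1,\dots,L_r$. Then there is a constant $C \ge 1$ such that
  \begin{equation*}
    \|T^{\otimes n} x\|^2 \le C \|x\|^2
  \end{equation*}
  for all $n \ge 0$ and all $x \in L_1^{\otimes n} + \dots + L_r^{\otimes n}$.
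\end{prop}

\begin{proof}
  We use induction on $r$. For $r=1$, take $C=1$. Let $r \ge 2$, and let
  $M \ge 1$ be a constant which works whenever one of the $r$ subspaces is
  omitted.

  Regard $T$ as an operator from $E = L_1 + \dots + L_r$ into $\bC^d$. Let $P$
  and $Q_j$ be the orthogonal projections of $E$ onto
  $L = L_1 \cap \dots \cap L_r$ and onto $E \ominus L_j$. If $u \in L$, then
  $\langle Tu, Tv \rangle = \langle u,v \rangle$ for $v$ in any $L_j$, and hence
  for all $v \in E$. So the self-adjoint operator $T^*T$ is the identity on $L$
  and leaves $E \ominus L$ invariant. The positive operator $\sum_j Q_j$ has
  kernel $L$, so it is bounded below on the finite dimensional space
  $E \ominus L$. Consequently, there is $\gamma \ge 1$ with
  \begin{equation}
    \label{eqn:key}
    T^* T \le P + \gamma \sum_{j=1}^r Q_j.
  \end{equation}

  We show by induction on $n$ that $C = r \gamma M$ works. The case $n=0$ is
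  trivial. Assume the estimate for $n$, and let
  $x \in \sum_i L_i^{\otimes (n+1)} \subset E \otimes E^{\otimes n}$. Since $Q_j$
  annihilates $L_j$,
  \begin{equation*}
    y = (P \otimes 1) x \in E \otimes \sum_{i} L_i^{\otimes n}
    \quad \text{and} \quad
    y_j = (Q_j \otimes 1) x \in E \otimes \sum_{i \neq j} L_i^{\otimes n}.
  \end{equation*}
  Also, $\|y_j\|^2 \le \|x\|^2 - \|y\|^2$ because $Q_j \le 1 - P$. Now tensor
  \eqref{eqn:key} with the positive operator $(T^*T)^{\otimes n}$ and apply the
  two induction hypotheses, recalling that tensoring with an identity operator
  preserves the norm. This gives
  \begin{align*}
    \|T^{\otimes (n+1)} x\|^2
    &\le \|(1 \otimes T^{\otimes n}) y\|^2
      + \gamma \sum_{j=1}^r \|(1 \otimes T^{\otimes n}) y_j\|^2 \\
    &\le C \|y\|^2 + r \gamma M \big( \|x\|^2 - \|y\|^2 \big)
    = C \|x\|^2. \qedhere
  \end{align*}
\end{proof}

The passage from varieties to subspaces is due to Davidson, Ramsey and Shalit
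\cite[Proposition 7.6]{DRS11}. We prove it from the following basic facts (see
\cite[Chapters 1 and 2]{Mumford76}). An algebraic subset of $\bC^d$ is a finite
union of irreducible ones. An irreducible algebraic set $X$ has a point near
which it is a complex manifold, and a polynomial which vanishes on $X$ near that
point vanishes on all of $X$.

\begin{lem}[Davidson-Ramsey-Shalit]
  \label{lem:span}
  If a linear map $T$ is isometric on $W$, then $W$ lies in a finite union of
  subspaces on which $T$ is isometric.
\end{lem}

\begin{proof}
  Let $X$ be an irreducible component of $W$, and let $g$ be a holomorphic
  parametrization, defined on a ball, of a neighbourhood in $X$ of a point as
  above. The function
  \begin{equation*}
    \langle T g(s), T g(t) \rangle - \langle g(s), g(t) \rangle
  \end{equation*}
  is holomorphic in $(s,\overline{t})$ and is zero for $s=t$. Thus its Taylor
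  coefficients vanish, and it is identically zero. Hence $T$ is isometric on the
  span of the range of $g$. A linear form which vanishes on this span vanishes
  on $X$, so the span contains $X$.
\end{proof}

Both directions of the classification will use the following consequence.

\begin{cor}
  \label{cor:degree}
  Let $T$ be a linear map which takes $W$ isometrically into $V$, and let
  $c_n$ be the norm of $T^{\otimes n}: E_n(W) \to E_n(V)$. Then $c_n \ge 1$ and
  $\sup_n c_n < \infty$. On homogeneous polynomials of degree $n$, the map
  $p \mapsto p \circ T$ from $\cH_V$ to $\cK_W$ has norm
  $c_n \sqrt{a_n/a_n'}$.
\end{cor}

\begin{proof}
  Testing on $w^{\otimes n}$ for a unit vector $w \in W$ gives $c_n \ge 1$. If
  $L_1,\dots,L_r$ are the subspaces from Lemma \ref{lem:span}, then
  $E_n(W) \subset \sum_j L_j^{\otimes n}$, so $(c_n)$ is bounded by Proposition
  \ref{prop:key}. If $p$ corresponds to $\ell \in E_n(V)^*$, then $p \circ T$
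  corresponds to $\ell \circ T^{\otimes n} \in E_n(W)^*$. The last claim
  therefore follows from \eqref{eqn:norm}.
\end{proof}

\section{From isomorphisms to linear maps}
\label{sec:linear}

In this section and the next, $(\cA,\cB)$ stands for either of the pairs
\begin{equation*}
  \big( A(\cH_V), A(\cK_W) \big)
  \qquad \text{or} \qquad
  \big( \Mult(\cH_V), \Mult(\cK_W) \big).
\end{equation*}
If $\Phi: \cA \to \cB$ is an algebra isomorphism and $w \in W^0$, then
$\varphi \mapsto \Phi(\varphi)(w)$ is a character, and hence has norm $1$. By
the closed graph theorem, $\Phi$ is bounded, and so is $\Phi^{-1}$.

We say that $\Phi$ is \emph{induced} by a bijection $F: W^0 \to V^0$ if
$\Phi(\varphi) = \varphi \circ F$ for all $\varphi \in \cA$. Then $F^{-1}$
induces $\Phi^{-1}$. The coordinates of $F$ lie in $\cB$ and those of $F^{-1}$
lie in $\cA$, so both maps extend to holomorphic maps from $\bB_d$ into $\bC^d$.
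The next lemma corresponds to \cite[Lemma 10.1 and Corollary 10.2]{Hartz17}.

\begin{lem}
  \label{lem:induced}
  Let $\Phi: \cA \to \cB$ be an isomorphism. In the case of the full multiplier
  algebras, assume that $\Phi$ is weak*-weak* continuous or that one of $\cH$
  and $\cK$ is tame. Then $\Phi$ is induced by a bijection $F: W^0 \to V^0$.
\end{lem}

\begin{proof}
  In the tame case we may assume that $\cH$ is tame, by passing to $\Phi^{-1}$
  if necessary. Put $F = (\Phi(z_1),\dots,\Phi(z_d))$. For $w \in W^0$ and
  $v = F(w)$, the character $\rho(\varphi) = \Phi(\varphi)(w)$ satisfies
  $\rho(p) = p(v)$ for all polynomials $p$. Taking for $p$ the polynomials which
  vanish on $V$, we find that $v \in V$. By Lemma \ref{lem:poly}~(a) and
  \eqref{eqn:norm},
  \begin{equation*}
    \|v\|^{2n} = |\rho(\langle \cdot,v \rangle^n)| \le a_n^{-1/2} \|v\|^n,
  \end{equation*}
  so $\|v\| \le 1$ by \eqref{eqn:coeff}. Thus $F$ takes values in
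  $V \cap \overline{\bB_d}$.

  Suppose that $\|v\| = 1$. Then $h = \langle F(\cdot), v \rangle$ satisfies
  $|h| \le 1 = h(w)$ on $W^0$, which is a union of discs centred at $0$. The
  maximum principle on a disc containing $w$ gives $h(0)=1$, and then on every
  disc it gives $h=1$. So $\Phi(\langle \cdot,v \rangle) = \Phi(1)$, which
  contradicts injectivity. Hence $F(W^0) \subset V^0$. As the additional
  assumptions have not been used so far, the map
  $G = (\Phi^{-1}(z_1),\dots,\Phi^{-1}(z_d))$ likewise takes $V^0$ into $W^0$.

  Next, $\rho$ is evaluation at $v$. For $A(\cH_V)$, this holds because the
  polynomials are dense. For weak*-weak* continuous $\Phi$, it follows from
  Lemma \ref{lem:poly}~(b). If $\cH$ is tame, we apply the definition of
  tameness to the composition of $\rho$ with the surjection
  $\Mult(\cH) \to \Mult(\cH_V)$. In all cases
  $\Phi(\varphi) = \varphi \circ F$ for $\varphi \in \cA$, and taking for
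  $\varphi$ the coordinates of $G$ yields $G \circ F = \mathrm{id}$.

  It remains to prove that $F \circ G = \mathrm{id}$. For the norm closed
  algebras, this follows by symmetry. For the full multiplier algebras, choose
  polynomials $p_k$ which are bounded in $\cB$ and converge pointwise to the
  coordinate $F_i$. The functions $p_k \circ G = \Phi^{-1}(p_k)$ are bounded in
  $\cA$, so their pointwise limit $F_i \circ G$ belongs to $\cA$. Since
  $\Phi(F_i \circ G) = F_i \circ G \circ F = F_i = \Phi(z_i)$, we obtain
  $F_i \circ G = z_i$.
\end{proof}

We need the Schwarz lemma in the following form. If $f: \bD \to \bB_d$ is
holomorphic and $f(0)=0$, then $\|f(t)\| \le |t|$, and equality at one point
$t \neq 0$ forces $f(t) = t f'(0)$ for all $t$. This is the maximum principle
for the Hilbert space valued function $f(t)/t$.

The device of using rotations to fix the origin comes from
\cite[Proposition 4.7]{DRS11}, and the linearity of the resulting map from
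\cite[Theorem 7.4]{DRS11}. The idea of basing both steps on the Schwarz lemma is
from \cite[Section 9]{Hartz17}. We choose the rotations explicitly.

\begin{prop}
  \label{prop:linear}
  Suppose that a bijection $F: W^0 \to V^0$ induces an isomorphism
  (respectively an isometric isomorphism) from $\cA$ onto $\cB$. Then so does
  the restriction of an invertible linear map $T$ on $\bC^d$ which takes $W$
  isometrically onto $V$ and $W^\perp$ unitarily onto $V^\perp$.
\end{prop}

\begin{proof}
  Let $G = F^{-1}$, $a = G(0)$ and $b = F(0)$. Suppose first that $b \neq 0$, so
  that $s = \|a\| > 0$. Let $m(t) = (s-t)/(1-st)$, which is an involution of
  $\bD$, and let $f(t) = F(m(t) a/s)$. Then $f(0)=0$ and $f(s) = b$, so
  $\|b\| \le \|a\|$. By symmetry equality holds, and hence $f(t) = tb/s$.
  Setting $t = m(\lambda s)$, we get
  \begin{equation*}
    F(\lambda a) = \frac{1-\lambda}{1 - s^2 \lambda} \, b
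    \qquad (\lambda \in \bT).
  \end{equation*}
  Choose $\lambda \in \bT$ with real part $(1+s^2)/2$. Then
  $|1-\lambda|^2 = 1-s^2 = |1-s^2\lambda|^2$, so $F(\lambda a) = \mu b$ for some
  $\mu \in \bT$. The bijection
  \begin{equation*}
    W^0 \to V^0, \quad
    w \mapsto F \big( \overline{\lambda} \, G(\mu F(w)) \big),
  \end{equation*}
  sends $0$ to $F(a)=0$. It is composed of $F$, $G$ and rotations, so it induces
  an isomorphism, which is isometric if the original one is. We may therefore
  assume that $F(0)=0$.

  The Schwarz lemma, applied to $t \mapsto F(tu)$ for unit vectors $u \in W$,
  now gives $\|F(w)\| \le \|w\|$ on $W^0$. The same is true for $G$, so equality
  holds. Hence $F(w) = Tw$ on $W^0$, where $T$ is the derivative at $0$ of a
  holomorphic extension of $F$. By homogeneity, $T$ takes $W$ isometrically onto
  $V$. In the same way $G$ is the restriction of a linear map, so $T$ maps
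  $\spa W$ bijectively onto $\spa V$. In particular, $W^\perp$ and $V^\perp$
  have the same dimension, and we redefine $T$ on $W^\perp$ to be a unitary map
  onto $V^\perp$.
\end{proof}

\section{The isomorphism theorems}
\label{sec:results}

It remains to decide when a given linear map induces an isomorphism. This can be
read off from Corollary \ref{cor:degree}; for part (a), compare
\cite[Propositions 11.1 and 11.2]{Hartz17}.

\begin{prop}
  \label{prop:criterion}
  Let $T$ be an invertible linear map on $\bC^d$ which takes $W$ isometrically
  onto $V$.
  \begin{enumerate}[label=\normalfont{(\alph*)}]
    \item If $T$ induces an isomorphism $\Phi: \cA \to \cB$, then $\cH = \cK$ as
      vector spaces. If $\Phi$ is isometric, then $\cH = \cK$ as Hilbert spaces
      and $T$ is isometric on $\spa W$.
    \item If $\cH = \cK$ as vector spaces, then $C_T f = f \circ T$ defines a
      bounded invertible operator from $\cH_V$ onto $\cK_W$. Conjugation by
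      $C_T$ is a weak*-weak* continuous isomorphism from $\Mult(\cH_V)$ onto
      $\Mult(\cK_W)$ which takes $A(\cH_V)$ onto $A(\cK_W)$. If $\cH = \cK$ as
      Hilbert spaces and $T$ is unitary, then $C_T$ is unitary.
  \end{enumerate}
\end{prop}

\begin{proof}
  Let $c_n$ and $c_n'$ be the numbers which Corollary \ref{cor:degree} assigns
  to $T$ and to $T^{-1}$.

  (a) By that corollary and Lemma \ref{lem:poly}~(a),
  \begin{equation*}
    c_n \sqrt{a_n/a_n'} \le \|\Phi\|
    \qquad \text{and} \qquad
    c_n' \sqrt{a_n'/a_n} \le \|\Phi^{-1}\|.
  \end{equation*}
  As $c_n, c_n' \ge 1$, both ratios are bounded. If $\Phi$ is isometric, these
  inequalities force $a_n = a_n'$ and $c_n = c_n' = 1$. For $n=1$, this says
  that $T: \spa W \to \spa V$ and its inverse are contractions.

  (b) The numbers $c_n \sqrt{a_n/a_n'}$ are bounded, and homogeneous polynomials
  of different degrees are orthogonal. So $p \mapsto p \circ T$ extends to a
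  bounded operator from $\cH_V$ to $\cK_W$. This operator is $C_T$, since norm
  convergence implies pointwise convergence. The same argument for $T^{-1}$
  produces the inverse. The claims about conjugation follow from
  $C_T M_\varphi C_T^{-1} = M_{\varphi \circ T}$, the corresponding identity for
  $T^{-1}$, and the fact that linear substitutions preserve polynomials. If
  $a_n = a_n'$ for all $n$ and $T$ is unitary, then $c_n = c_n' = 1$, so $C_T$
  and its inverse are contractions.
\end{proof}

The isometric classification now follows.

\begin{thm}[{\cite[Theorem 11.3]{Hartz17}}]
  \label{thm:isometric}
  For unitarily invariant complete NP-spaces $\cH, \cK$ and homogeneous
  varieties $V,W \subset \bC^d$, the following conditions are equivalent:
  \begin{enumerate}[label=\normalfont{(\roman*)}]
    \item There is an isometric isomorphism $A(\cH_V) \to A(\cK_W)$.
    \item There is a weak*-weak* continuous isometric isomorphism from
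      $\Mult(\cH_V)$ onto $\Mult(\cK_W)$.
    \item The Hilbert spaces $\cH$ and $\cK$ are equal, and $UW = V$ for some
      unitary map $U$ on $\bC^d$.
  \end{enumerate}
  When one of $\cH$ and $\cK$ is tame, weak*-weak* continuity may be omitted
  from (ii). For every $U$ as in (iii), the operator $C_U: \cH_V \to \cK_W$ is
  unitary, and conjugation by $C_U$ gives isomorphisms as in (i) and (ii).
\end{thm}

\begin{proof}
  Assume (i), or (ii), or the weaker form of (ii) in the tame case. By Lemma
  \ref{lem:induced}, the isomorphism is induced by a bijection. Let $T$ be the
  linear map given by Proposition \ref{prop:linear}, which again induces an
  isometric isomorphism. By Proposition \ref{prop:criterion}~(a), $\cH = \cK$ as
  Hilbert spaces and $T$ maps $\spa W$ unitarily onto $\spa V$. It also maps
  $W^\perp$ unitarily onto $V^\perp$, so it is unitary, and (iii) holds. The
  converse implications and the last assertion are contained in Proposition
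  \ref{prop:criterion}~(b).
\end{proof}

The same steps yield the algebraic classification.

\begin{thm}[{\cite[Theorem 11.5]{Hartz17}}]
  \label{thm:algebraic}
  For unitarily invariant complete NP-spaces $\cH, \cK$ and homogeneous
  varieties $V,W \subset \bC^d$, the following conditions are equivalent:
  \begin{enumerate}[label=\normalfont{(\roman*)}]
    \item There is an algebra isomorphism $A(\cH_V) \to A(\cK_W)$.
    \item There is a weak*-weak* continuous algebra isomorphism from
      $\Mult(\cH_V)$ onto $\Mult(\cK_W)$.
    \item The vector spaces $\cH$ and $\cK$ are equal, and some invertible
      linear map $T$ on $\bC^d$ takes $W$ isometrically onto $V$.
  \end{enumerate}
  When one of $\cH$ and $\cK$ is tame, weak*-weak* continuity may be omitted
  from (ii). For every $T$ as in (iii), the operator $C_T: \cH_V \to \cK_W$ is
  bounded and invertible, and conjugation by $C_T$ gives isomorphisms as in (i)
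  and (ii).
\end{thm}

\begin{proof}
  Assume (i), or (ii), or the weaker form of (ii) in the tame case. Lemma
  \ref{lem:induced} and Proposition \ref{prop:linear} give an invertible linear
  map which takes $W$ isometrically onto $V$ and induces an isomorphism. Then
  $\cH = \cK$ as vector spaces by Proposition \ref{prop:criterion}~(a), so (iii)
  holds. Everything else follows from Proposition \ref{prop:criterion}~(b).
\end{proof}

\begin{rem}
  The Nevanlinna-Pick property was used only to derive \eqref{eqn:coeff} and, in
  the tame case, to extend multipliers from $V^0$ to the ball. In both theorems,
  conditions (i), (ii) and (iii) are therefore equivalent for all kernels
  $\sum a_n \langle z,w \rangle^n$ on $\bB_d$ with positive coefficients which
  satisfy $a_0 = 1$ and \eqref{eqn:coeff}. This class is strictly larger: it
  contains the kernel with $a_1 = 1/2$ and $a_n = 1$ for $n \neq 1$, which lacks
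  the complete Nevanlinna-Pick property \cite[Section 6]{Hartz17}.
\end{rem}

\end{document}
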